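\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Moduli of projections with scalar expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

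\begin{abstract}
Let $N\subset M$ be an extremal inclusion of separable $\mathrm{II}_1$ factors of finite index $d$, and suppose that $\alpha(1-\alpha)>1/d$.
We prove that the projections of $M$ with expectation $\alpha$ onto $N$ fall into continuum many conjugacy classes under the unitary group of $N$, all of them meagre.
This answers a question of Popa from 1989 in the negative, for every irreducible subfactor and every $\alpha$ in that range.
We also prove that a projection whose expectation is close to $\alpha$ is close to one whose expectation equals $\alpha$.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Let $N\subset M$ be an inclusion of $\mathrm{II}_1$ factors of finite Jones index $d$ \cite{Jones}, and let $E:M\to N$ be the trace preserving conditional expectation.
In \cite{Popa89}, Popa studied the equation
\begin{equation}\label{eq: main}
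E(f)=\alpha 1,
\end{equation}
where $\alpha$ is a scalar and the unknown $f$ is a projection of $M$.
The unitary group $U(N)$ acts on the solutions by conjugation.
Our goal is to decide when that action is transitive.

The first case of interest is $\alpha=1/d$.
The solutions are then the Jones projections of the downward basic constructions of $N\subset M$, and Pimsner and Popa showed that any two of them are conjugate \cite{PP}.
This is the reason why the Jones tunnel of a subfactor is unique, level by level, up to inner conjugacy.
In general, \eqref{eq: main} says that $\C\subset\C f+\C(1-f)$ forms a commuting square with $N\subset M$, so we are asking about the uniqueness of the smallest commuting squares inside a given subfactor.

\subsection{Popa's question}

Assume that $d>4$, and let $t<\frac12$ be the solution of $t(1-t)=1/d$.
Popa analysed \eqref{eq: main} for $\alpha\notin[t,1-t]$, and proved that the uniqueness of Jones projections persists there: any two solutions are conjugate \cite{Popa89}.
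He asked what happens in the middle range \cite[Problem 5.4.5]{Popa89}:

\begin{question*}
Suppose that $N'\cap M=\C$ and that $t<\alpha<1-t$.
If $f_1$ and $f_2$ are projections of $M$ with $E(f_1)=E(f_2)=\alpha1$, are they conjugate by a unitary of $N$?
\end{question*}

C\'aceres recently proved that \eqref{eq: main} has a solution for every $\alpha\in(t,1-t)$ and every extremal subfactor \cite[Thm.\,A]{Caceres}, and recorded that the above question remains open \cite[Rem.\,6.3]{Caceres}.

\subsection{Motivations from moment maps}

The following dimension count is only a heuristic, but it guides the proofs.
Pretend that $N$ has real dimension $1$ and that $M$ has real dimension $d$, counting self-adjoint elements.
The projections of trace $\alpha$ then form a Grassmannian of dimension $2\alpha(1-\alpha)d$.
The map $f\mapsto E(f)-\alpha$ is a moment map for the action of $U(N)$, so the space of solutions modulo conjugacy has expected dimension
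\[
2\big(\alpha(1-\alpha)d-1\big).
\]
This is positive exactly when $t<\alpha<1-t$.
In finite dimensions, such quotients are moduli spaces of quiver representations \cite{King}.
They can be studied by showing that the non-minimal critical points of the norm of the moment map are unstable \cite{AB,Kirwan}, and we borrow that strategy.

For $\mathrm{II}_1$ factors, the spaces in question are infinite dimensional and non-compact, and the linearised equation need not have closed range.
We replace compactness by the variational principle of Borwein and Preiss \cite{BP}.
We replace dimension by the trace on Popa's symmetric enveloping algebra \cite{Popa99a}, which can be evaluated on the second variation of the functionals that we consider.

\subsection{Main results}

Recall that every irreducible subfactor of finite index is extremal (see Section~\ref{sec: extremal}).
We write $\tau$ for the trace of $M$, and we equip
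\[
\cX_\alpha:=\{f\in M\mid f=f^*=f^2,\ E(f)=\alpha1\}
\]
with the complete metric given by $\|x\|_2=\tau(x^*x)^{1/2}$.

\begin{maintheorem}\label{thm: A}
Let $N\subset M$ be an extremal inclusion of $\mathrm{II}_1$ factors with separable predual and finite index $d$, and suppose that $\alpha(1-\alpha)>1/d$. Then:
\begin{itemize}
\item The space $\cX_\alpha$ is non-empty, and every $U(N)$-orbit is meagre in it.
\item Every non-empty open subset of $\cX_\alpha$ contains a Cantor set of projections, no two of which are conjugate by a unitary of $N$.
\end{itemize}
\end{maintheorem}

Together with Popa's theorem, this gives:

\begin{corollary}
Let $N\subset M$ be an irreducible inclusion of $\mathrm{II}_1$ factors with separable predual and finite index $d>4$.
Let $\alpha\notin\{t,1-t\}$ be such that \eqref{eq: main} has a solution.
Then the number of conjugacy classes of solutions is $2^{\aleph_0}$ if $t<\alpha<1-t$, and is $1$ otherwise.
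\end{corollary}

The main ingredient of Theorem~\ref{thm: A} is the following stability theorem, which requires no separability.

\begin{maintheorem}\label{thm: B}
Let $N\subset M$ be an extremal inclusion of $\mathrm{II}_1$ factors of finite index $d$, and suppose that $\alpha(1-\alpha)>1/d$.
There is a constant $C$, depending only on $d$ and $\alpha$, such that for every projection $g\in M$ of trace $\alpha$ there exists $f\in\cX_\alpha$ with
\[
\|f-g\|_2^2\,\le\, C\,\|E(g)-\alpha\|_2 .
\]
\end{maintheorem}

\begin{remark}
Theorem~\ref{thm: B} implies that $\cX_\alpha\ne\emptyset$.
That statement is due to C\'aceres \cite{Caceres}, although our proof does not use his.
What we need is the estimate, with that particular exponent: a perturbation of a solution of size $\theta$, whose error in \eqref{eq: main} is a small multiple of $\theta^2$, can be corrected without being undone.
\end{remark}

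\begin{remark}
Our arguments say nothing about the two endpoints $\alpha=t$ and $\alpha=1-t$, where the expected dimension is zero.
\end{remark}

\section{Subfactors}

From now on, $N\subset M$ is an extremal inclusion of $\mathrm{II}_1$ factors of finite index $d$, and $\alpha$ is a number such that
\[
\kappa:=\alpha(1-\alpha)-\lambda>0,\qquad\text{where }\lambda:=1/d.
\]
We write $L(x)$ and $R(x)$ for left and right multiplication by $x\in M$ on $L^2M$, and $e$ for the orthogonal projection onto $L^2N$.

\subsection{Extremal subfactors}\label{sec: extremal}

A subfactor of finite index is \emph{extremal} if the traces of $M$ and of $L(N)'$ agree on $N'\cap M$.
We use the following standard facts \cite{PP}\cite[\S1]{Popa94}.
There is a finite basis $m_j\in M$ with $\sum_j R(m_j)eR(m_j)^*=1$, and extremality says that
\begin{equation}\label{eq: extremal}
\textstyle\sum_j\tau(y\,m_jm_j^*)=d\,\tau(y)\qquad\text{for all }y\in N'\cap M.
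\end{equation}
Extremality passes to the inclusion of $N$ in the basic construction.
Equivalently, every $N$-$N$-subbimodule of $L^2M$ has equal left and right dimensions.
Finally, the Pimsner--Popa inequality $x^*x\le d\,E(x^*x)$ shows that a vector $x\in L^2M$ belongs to $M$ as soon as $E(x^*x)$ is bounded.

\subsection{The symmetric enveloping trace}

Let $\cA\subset B(L^2M)$ be the C*-algebra generated by $L(M)$, $R(M)$ and $e$.

\begin{theorem}[{\cite[\S1]{Popa99a}}]
The C*-algebra $\cA$ admits a tracial state.
\end{theorem}

We denote that state by $\tr$, and we let $\cS$ be the weak closure of $\cA$ in the associated GNS representation.
It is a finite von Neumann algebra, with 2-norm again denoted $\|\cdot\|_2$.
We use the same letter for an element of $\cA$ and its image in $\cS$.
Operator inequalities that hold on $L^2M$ between elements of $\cA$ also hold in $\cS$.

Every bounded trace on a $\mathrm{II}_1$ factor is a multiple of the canonical one.
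Since $\cA$ contains the basic construction $\langle M,e\rangle$, we get $\tr(e)=\lambda$. Since $e$ commutes with $L(N)$ and $R(N)$, we then get
\begin{equation}\label{eq: trace}
\begin{aligned}
\tr\big(L(x)R(y)\big)&=\tau(x)\tau(y)&&\text{for }x,y\in M,\\
\tr\big(eL(x)R(y)\big)&=\lambda\,\tau(x)\tau(y)&&\text{for }x,y\in N.
\end{aligned}
\end{equation}
The next lemma also goes back to \cite{Popa99a}. We include its short proof.

\begin{lemma}\label{lem: Dixmier}
For every $X\in\cA$, the scalar $\tr(X)$ is a norm limit of convex combinations of conjugates of $X$ by unitaries of the form $L(u)R(v)$.
\end{lemma}

\begin{proof}
For a subfactor $Q\subset N$ of finite index, $L(Q)'$ is a $\mathrm{II}_1$ factor that contains $e$, and contains $R(M)$ with finite index.
Let $\cA_0$ be the span of the operators $L(x)YL(x')$, for $x,x'\in M$, $Y\in L(Q)'$, and all such $Q$.
It is stable under left multiplication by $L(M)$ and $R(M)$.
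It is also stable under left multiplication by $e$.
Indeed, let $Q_1\subset Q\subset M$ be a downward basic construction with Jones projection $p\in Q_1'\cap M$.
Then $M$ is spanned by elements $qpq'$ with $q,q'\in Q$, and $eL(qpq')Y=L(q)\,\big(eL(p)Y\big)\,L(q')$ with $eL(p)Y\in L(Q_1)'$.
So $\cA_0$ contains a dense subalgebra of $\cA$, and we may assume that $X\in\cA_0$.

By the relative Dixmier theorem for inclusions of finite index \cite{Popa99b}, any $Y\in L(Q)'$ can be averaged over unitaries of $R(M)$ so as to be arbitrarily close in norm to $R(M)'=L(M)$.
Doing so for one term of $X$ after the other brings $X$ close to $L(M)$.
Dixmier's theorem for $M$ then brings it close to a scalar, and that scalar must be close to $\tr(X)$.
\end{proof}

We will also use that, for elements $x=x^*$ and $y$ of a tracial von Neumann algebra and a Lipschitz function $\varphi:\R\to\C$,
\begin{equation}\label{eq: Lipschitz}
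\|[\varphi(x),y]\|_2\le \mathrm{Lip}(\varphi)\,\|[x,y]\|_2 .
\end{equation}
This is the spectral theorem for the commuting operators of left and right multiplication by $x$.

\subsection{A variational principle}

The following is a special case of the theorem of Borwein and Preiss \cite{BP}.
It matters for us that the point $y$ is a bounded operator.

\begin{lemma}\label{lem: BP}
Let $Z$ be a $\|\cdot\|_2$-closed subset of the unit ball of $M$, and let $F:Z\to\R$ be $\|\cdot\|_2$-continuous and bounded below.
Let $x_0\in Z$ and $c>0$.
Then there exist $x\in Z$ and $y$ in the norm closed convex hull of $Z$ such that $x$ minimises $F+c\|\cdot-y\|_2^2$ on $Z$, and
\[
F(x)+c\|x-y\|_2^2\le F(x_0),\qquad F(x)+\tfrac c2\|x-x_0\|_2^2\le F(x_0).
\]
\end{lemma}

\begin{proof}
Let $c_j:=2^{-j-1}c$.
Given $x_0,\ldots,x_n$, put $F_n:=F+\sum_{j\le n}c_j\|\cdot-x_j\|_2^2$ and choose $x_{n+1}\in Z$ with
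$F_n(x_{n+1})\le\min\big(F_n(x_n),\,\inf F_n+8^{-n}\big)$.
The numbers $r_n:=F_n(x_n)$ decrease, and
\[
c_{n+1}\|x_{n+2}-x_{n+1}\|_2^2=F_{n+1}(x_{n+2})-F_n(x_{n+2})\le r_{n+1}-\inf F_n\le 8^{-n}.
\]
So $x_n$ converges to some $x\in Z$.
For $m>n$ we have $F_n(x_m)\le r_m\le r_{n+1}$, whence $F_n(x)\le r_{n+1}$.
It follows that $x$ minimises $F_\infty:=\sup_n F_n$ and that $F_\infty(x)\le F(x_0)$.
To conclude, note that $F_\infty$ is the sum of $F+c\|\cdot-y\|_2^2$ and a non-negative constant, where $y:=\sum_j2^{-j-1}x_j$.
\end{proof}

\section{Approximate solutions}

\subsection{The second variation}

Let $f\in M$ be a projection.
The tangent space at $f$ to the Grassmannian is $(1-f)Mf$, whose closure in $L^2M$ is the range of the projection
\[
G:=L(1-f)R(f)\in\cA .
\]
For $k\in(1-f)Mf$, we put $f^k:=\exp(k-k^*)\,f\exp(k^*-k)$. In operator norm,
\begin{equation}\label{eq: expansion}
f^k=f+(k+k^*)+(kk^*-k^*k)+O(\|k\|^3).
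\end{equation}
The quadratic term pairs with a self-adjoint $w\in M$ according to
\begin{equation}\label{eq: quadratic}
\tau\big(w(kk^*-k^*k)\big)=\big\langle (L(w)-R(w))k,k\big\rangle.
\end{equation}

The next lemma is the form taken by the dimension count of the introduction.

\begin{lemma}\label{lem: count}
Let $f$ be a projection of trace $\alpha$, let $a:=E(f)-\alpha$, and let $\eta:=\|a\|_2$.
Let $A:=L(a)-R(a)$, and let $B:=\max(-A,0)$ be its negative part. Then
\[
\|B\|_2^2=\eta^2,\qquad \|Be\|_2^2=\lambda\eta^2,\qquad \|BG\|_2^2\ge\alpha(1-\alpha)\eta^2 .
\]
\end{lemma}

\begin{proof}
Let $u$ and $v$ be independent random variables with the same distribution as $a$. They have mean zero.
By \eqref{eq: trace},
\[
\tr(B^2)=\mathbb E\big[(v-u)_+^2\big]=\eta^2,\qquad \tr(B^2e)=\lambda\eta^2,
\]
and
\[
\tr(B^2G)=\mathbb E\big[(v-u)_+^2(1-\alpha-u)(\alpha+v)\big].
\]
We have $(1-\alpha-u)(\alpha+v)=\alpha(1-\alpha)+(1-\alpha)v-\alpha u-uv$, so it is enough to see that the last three terms contribute non-negatively.
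The function $(v-u)_+^2$ increases with $v$ and decreases with $u$.
By Chebyshev's correlation inequality, $\mathbb E[(v-u)_+^2v]\ge0$ and $\mathbb E[(v-u)_+^2u]\le0$.
By symmetry, $\mathbb E[(v-u)_+^2uv]=\frac12\mathbb E[(v-u)^2uv]=-\eta^4$.
\end{proof}

\subsection{Stability}

Let $\sigma:=\sqrt{\alpha(1-\alpha)}-\sqrt\lambda\in(0,\frac12)$, and let $c:=(\sigma^2/64)^4$.

\begin{proposition}\label{prop: halving}
Let $f_0\in M$ be a projection of trace $\alpha$, and let $\eta_0:=\|E(f_0)-\alpha\|_2$.
There exists a projection $f\in M$ of trace $\alpha$ with
\[
\|E(f)-\alpha\|_2\le\eta_0/2\qquad\text{and}\qquad\|f-f_0\|_2^2\le2\eta_0/c.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem: BP} to the function $F:=\|E(\cdot)-\alpha\|_2$ on the set of projections of trace $\alpha$, starting at $f_0$.
We get a projection $f$, which satisfies the second estimate, and an operator $0\le y\le1$.
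Let $a$, $\eta$, $A$, $B$ be as in Lemma~\ref{lem: count}.
Assume by contradiction that $\eta>\eta_0/2$. Then
\begin{equation}\label{eq: close}
c\|f-y\|_2^2\le\eta_0-\eta<\eta\le1.
\end{equation}

We start by writing down the optimality conditions.
Let $k\in(1-f)Mf$, $\theta\in\R$, and $\Delta:=f^{\theta k}-f$.
The minimality of $f$ and the inequality $\sqrt{\eta^2+r}\le\eta+r/(2\eta)$ give
\[
\tau(w\Delta)+\tfrac12\|E(\Delta)\|_2^2\ge0,\qquad\text{where }w:=a-2c\eta y.
\]
Expand this in $\theta$ using \eqref{eq: expansion}.
The first order term must vanish for all $k$, so $w$ commutes with $f$.
Hence $\|[a,f]\|_2=2c\eta\|[y-f,f]\|_2\le2c\eta\|f-y\|_2$.
Together with \eqref{eq: trace} and \eqref{eq: close}, this yields
\begin{equation}\label{eq: first order}
\|[A,G]\|_2\le2\|[a,f]\|_2\le4c^{1/2}\eta^{3/2}.
\end{equation}
The second order term must be non-negative.
Using \eqref{eq: quadratic}, the bound $\|E(k+k^*)\|_2\le2\|ek\|_2$, and $\|L(y)-R(y)\|\le1$, we get
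\begin{equation}\label{eq: second order}
G\,(A+2e+2c\eta)\,G\ge0 .
\end{equation}

We will contradict \eqref{eq: second order} by testing it on the directions where $A$ is negative and $e$ is small.
Let $T:=eG$ and $s:=c^{1/2}\eta\le1$, and define
\[
V:=T^*(TT^*+s)^{-1/2},\qquad \Pi:=G-VV^*=s\,G\,(T^*T+s)^{-1}.
\]
Then $\|V\|\le1$, $V=Ve$, and $0\le\Pi\le G$. Since $T^*T=GeG$, we also have $\Pi e\Pi\le s/4$.
The operator $V$ is the upper right corner of
$\varphi\big(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\big)$, where $\varphi(r):=r/\sqrt{r^2+s}$ has Lipschitz constant $s^{-1/2}$.
As $A$ commutes with $e$, \eqref{eq: Lipschitz} and \eqref{eq: first order} give $\|[A,V]\|_2\le 4c^{1/4}\eta$.
Consequently,
\[
\|[B,V]\|_2\le4c^{1/4}\eta\qquad\text{and}\qquad\|[A,\Pi]\|_2\le12c^{1/4}\eta .
\]
By Lemma~\ref{lem: count},
\[
\|B\Pi\|_2\ge\|BG\|_2-\|BV\|_2\ge\|BG\|_2-\|eB\|_2-4c^{1/4}\eta\ge(\sigma-4c^{1/4})\eta .
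\]
Finally, $BA=-B^2$ and $\tr(B)\le\eta$, so \eqref{eq: second order} implies
\begin{align*}
0&\le\tr\big(B\,\Pi(A+2e+2c\eta)\Pi\big)\\
&\le-\|B\Pi\|_2^2+\|B\|_2\|[A,\Pi]\|_2+(s/2+2c\eta)\,\tr(B)\\
&\le\big(-(\sigma-4c^{1/4})^2+15c^{1/4}\big)\eta^2 .
\end{align*}
Since $c^{1/4}=\sigma^2/64$, the last expression is negative, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: B}]
Iterate Proposition~\ref{prop: halving}, starting from $f_0:=g$.
The resulting projections satisfy $\|E(f_n)-\alpha\|_2\le2^{-n}\eta_0$ and $\|f_{n+1}-f_n\|_2\le(2^{1-n}\eta_0/c)^{1/2}$.
They converge to some $f\in\cX_\alpha$ with $\|f-g\|_2\le5(\eta_0/c)^{1/2}$.
So $C:=25/c$ works.
\end{proof}

\section{Deformations}

In this section, $M$ has separable predual.
We fix a solution $f\in\cX_\alpha$, and we let
\[
P:=\{f\}'\cap N
\]
be the von Neumann algebra whose unitary group is the stabiliser of $f$.

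\subsection{Flexible solutions}

Consider the unital completely positive map
\[
\Phi:N\to N,\qquad\Phi(x):=E\big(fxf+(1-f)x(1-f)\big).
\]
Since $E(f)$ is a scalar, $E((1-f)xf)=\alpha x-E(fxf)=E(fx(1-f))$, and so
\begin{equation}\label{eq: Phi}
x-\Phi(x)=2E\big((1-f)xf\big)=2E\big(fx(1-f)\big).
\end{equation}
Viewed as an operator on $L^2M$ that vanishes on $(L^2N)^\perp$, the map $\Phi$ is therefore the positive contraction $e-2eGe\in\cA$.
It satisfies $\langle x-\Phi(x),x\rangle=\|[x,f]\|_2^2$ for $x\in N$.
Its fixed vectors form $L^2P$, so $\Phi^m$ converges strongly to the projection $e_P$ onto $L^2P$.
Moreover,
\begin{equation}\label{eq: smoothing}
\|[\Phi^m(x),f]\|_2^2\le\frac1{2m}\qquad\text{for all }x\in N\text{ with }\|x\|\le1 .
\end{equation}

By \eqref{eq: expansion}, a tangent vector $k$ with $E(k)=0$ preserves the equation \eqref{eq: main} to first order.
The error at second order is
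\[
\mu(k):=E(kk^*-k^*k).
\]
We will see that the part of $\mu(k)$ that lies in the range of $1-\Phi$ can be corrected.
This leads to the following definition.

\begin{definition}\label{def: flexible}
The solution $f$ is \emph{flexible} if there exists $\beta>0$ with the following property.
For every $\gamma>0$ there is an integer $m$ such that, for every $\eta>0$, some $k\in(1-f)Mf$ satisfies
\[
\|k\|\le1,\qquad\|k\|_2^2\ge\beta,\qquad\|E(k)\|_2\le\eta,\qquad\|\Phi^m(\mu(k))\|_2\le\gamma .
\]
\end{definition}

We give two criteria for flexibility, according to the size of $P$.
They correspond to the two alternatives in Popa's intertwining theorem.
Let $\Tr$ be the canonical semifinite trace on the commutant $L(P)'\subset B(L^2M)$, determined by $\Tr(R(x)e_PR(y))=\tau(xy)$.

\begin{theorem}[{\cite[Thm.\,2.1 and Cor.\,2.3]{Popa06}}]\label{thm: intertwining}
Exactly one of the following holds:
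\begin{enumerate}
\item[\rm(a)] There are unitaries $w_n\in M$ such that $\|E_P(xw_ny)\|_2\to0$ for all $x,y\in M$.
\item[\rm(b)] There is a non-zero projection $p\in P'\cap M$ such that $\Tr(L(p))<\infty$.
\end{enumerate}
\end{theorem}

\subsection{Small stabilisers}

In this section, we prove:

\begin{proposition}\label{prop: small}
If $\tr(\Phi^m)\to0$ as $m\to\infty$, then $f$ is flexible.
\end{proposition}

The limit of $\Phi^m$ in $\cS$ is the projection $e\wedge(1-G)$, so the hypothesis says that this projection is zero.
Let $K:=G\wedge(1-e)\in\cS$.
The polar decomposition of $Ge$ in $\cS$ then provides a partial isometry $W\in\{G,e\}''$ with
\begin{equation}\label{eq: W}
W^*W=e\qquad\text{and}\qquad WW^*=G-K .
\end{equation}

\begin{lemma}\label{lem: half}
Assume that $\tr(\Phi^m)\to0$.
For every $\varepsilon>0$ there exists $\delta>0$ with the following property.
If $b\in N$ is a self-adjoint contraction with $\|[b,f]\|_2\le\delta$, and if $B:=L(b)-R(b)$, then there is a projection $K_1\le K$ in $\cS$ with $\tr(K_1)\ge\kappa/3$ and $K_1BK_1\le\varepsilon K_1$.
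\end{lemma}

\begin{proof}
If not, take counterexamples $b_n$ with $\|[b_n,f]\|_2\to0$.
The corresponding operators $B_n$ define an element $B$ of a tracial ultrapower $\cS^\omega$.
It commutes with $G$ and $e$, hence with $K$ and $W$.
Let $\varphi:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\varepsilon,\infty)$.
By \eqref{eq: W}, by \eqref{eq: trace}, and because $E(f)=\alpha$,
\[
\tr\big(K\varphi(KBK)\big)=\tr\big(G\varphi(B)\big)-\tr\big(e\varphi(B)\big)=\kappa\,\tr(\varphi(B)).
\]
The distribution of $B$ is symmetric, so this is at least $\kappa/2$.
For suitable $n$, the spectral projection of $KB_nK\in K\cS K$ associated to $(-\infty,\varepsilon]$ therefore has trace at least $\kappa/3$, contrary to the choice of $b_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: small}]
We show that $\beta:=\kappa/48$ works.
Given $\gamma$, let $\delta$ be provided by Lemma~\ref{lem: half} for $\varepsilon:=\gamma^2/8$.
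Pick $m$ such that
\[
\frac1{4m}\le\delta^2\qquad\text{and}\qquad32\gamma^{-2}\,\tr(\Phi^{2m})\le\kappa/6 .
\]
Given $\eta$, consider the function
\[
F(k):=-\|k\|_2^2+\eta^{-2}\|E(k)\|_2^2+\gamma^{-2}\|\Phi^m(\mu(k))\|_2^2
\]
on the unit ball of $(1-f)Mf$.
Apply Lemma~\ref{lem: BP}, starting at $0$ and with constant $\frac14$.
The resulting $k$ satisfies $F(k)\le0$, hence $\|E(k)\|_2\le\eta$ and $\|\Phi^m(\mu(k))\|_2\le\gamma$.
It remains to bound $\|k\|_2$ from below.

Let $g:=f\,1_{[0,1/4]}(k^*k)$ and $g':=(1-f)\,1_{[0,1/4]}(kk^*)$, and let $G':=L(g')R(g)\le G$.
We have $\tr(G-G')\le8\|k\|_2^2$.
Moreover $kg=g'k$ and $\|kg\|\le\frac12$.
So for $h\in g'Mg$ and all small $\theta\in\R$, the element $k+\theta h$ lies in the unit ball.
We compute
\[
\mu(k+\theta h)=\mu(k)+\theta\big(Dh+(Dh)^*\big)+\theta^2\mu(h),
\]
where $D:=e\,(R(k^*)-L(k^*))\in\cA$ has norm at most $2$.
Put $b:=\Phi^{2m}(\mu(k))$ and $B:=L(b)-R(b)$.
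The coefficient of $\theta^2$ in $F(k+\theta h)+\frac14\|k+\theta h-y\|_2^2$ is non-negative.
By \eqref{eq: quadratic}, this implies
\begin{equation}\label{eq: second order k}
G'\Big(-\tfrac34+\eta^{-2}e+4\gamma^{-2}D^*\Phi^{2m}D+2\gamma^{-2}B\Big)G'\ge0 .
\end{equation}

We have $\|\mu(k)\|\le1$, so by \eqref{eq: smoothing}, Lemma~\ref{lem: half} applies to $b$.
Let $K_1$ be the projection that it provides, and let $Y:=K_1\wedge G'$.
As both $K_1$ and $G'$ lie under $G$,
\[
\tr(Y)\ge\kappa/3-8\|k\|_2^2 .
\]
Now compress \eqref{eq: second order k} by $Y$ and take the trace.
Since $eY=0$ and $2\gamma^{-2}YBY\le\frac14Y$, we get
\[
\tfrac12\tr(Y)\le4\gamma^{-2}\tr(D^*\Phi^{2m}D)\le16\gamma^{-2}\tr(\Phi^{2m}).
\]
Hence $\tr(Y)\le\kappa/6$, and $\|k\|_2^2\ge\kappa/48$.
\end{proof}

\subsection{Large stabilisers}

We now treat alternative (b) of Theorem~\ref{thm: intertwining}.

\begin{lemma}\label{lem: corner}
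If {\rm(b)} holds, then there is a minimal central projection $z$ of $P$ such that $Pz\subset zMz$ is an extremal subfactor of finite index.
\end{lemma}

\begin{proof}
The formula $\psi(x):=\Tr(L(x))$ defines a normal tracial weight on $P'\cap M$.
We first show that
\begin{equation}\label{eq: psi E}
\psi\circ E=\psi .
\end{equation}
Fix a positive $x\in P'\cap M$, and consider the normal weight $\omega(y):=\Tr(eL(x)R(y)e)$ on $M$.
It is invariant under conjugation by $U(N)$, and $\psi(x)=\sum_j\omega(m_jm_j^*)$, where $(m_j)$ is the basis of Section~\ref{sec: extremal}.
If $\omega(1)=\infty$, then $\psi(x)\ge\omega(1)$ is infinite.
Otherwise, the density of $\omega$ lies in $N'\cap M$, and we may use \eqref{eq: extremal}.
In both cases,
\[
\psi(x)=d\,\omega(1)=d\,\Tr\big(L(E(x))e\big).
\]
The right hand side depends only on $E(x)$, which proves \eqref{eq: psi E}.

Let $h$ be the density of $\psi$ with respect to $\tau$. It is a $[0,\infty]$-valued function over the centre of $P'\cap M$.
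For $0<r<\infty$, the projection $z_r:=1_{[0,r]}(h)$ is the largest minimiser of $\psi-r\tau$ on the positive part of the unit ball of $P'\cap M$.
By \eqref{eq: psi E}, $E(z_r)$ is another minimiser. So $E(z_r)\le z_r$, and comparing traces gives $z_r=E(z_r)\in N$.
Being central in $P'\cap M$, the projection $z_r$ also commutes with $f$.
Therefore $z_r\in P\cap P'=Z(P)$.

By (b), $z_r\ne0$ for some $r$, and we have $\psi(z_r)\le r$.
On the other hand, every non-zero projection $z\in Z(P)$ satisfies $\psi(z)\ge\frac12$.
Indeed, the left $P$-module $zL^2M$ contains $\lfloor1/\tau(z)\rfloor$ orthogonal copies of $L^2(P)z$, each of dimension $\tau(z)$.
So $Z(P)z_r$ is finite dimensional. Let $z$ be one of its minimal projections.

Then $Pz$ is a factor.
All the spectral projections of $h$ lie in $Z(P)$, so $hz$ is a finite scalar multiple of $z$.
For $x\in(Pz)'\cap zMz$, it follows that $\Tr(L(x)R(z))=\tau(z)\psi(x)$ is a fixed multiple of $\tau(x)$.
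This says that $Pz\subset zMz$ has finite index and is extremal.
\end{proof}

\begin{proposition}\label{prop: large}
If {\rm(b)} holds, then $f$ is flexible.
\end{proposition}

\begin{proof}
Since $\Phi^m\to e_P$ strongly, it is enough to find a non-zero $k\in(1-f)Mf$ with $E(k)=0$ and $E_P(kk^*)=E_P(k^*k)$.

Let $z$ be as in Lemma~\ref{lem: corner}, and let $Q:=Pz$.
The projections $G_z:=GL(z)R(z)$ and $e_z:=eL(z)R(z)$ of $\cA$ are endomorphisms of the finite index $Q$-$Q$-bimodule $L^2(zMz)$, so they generate a finite dimensional algebra.
By \eqref{eq: trace},
\[
\tr(G_z)=\alpha(1-\alpha)\tau(z)^2>\lambda\tau(z)^2=\tr(e_z).
\]
So $G_z$ is not subequivalent to $e_z$ in that algebra, and the bimodule
\[
\cK:=\{k\in(1-f)L^2(zMz)f\mid E(k)=0\}
\]
is non-zero.
By extremality, its left and right $Q$-dimensions are equal to the same number $\ell$.

Pick non-zero orthogonal projections $p,q\in Q$ with $\tau(q)=\ell\,\tau(p)$.
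The right $Q$-modules $qL^2Q$ and $p\cK$ have the same dimension.
Let $k_1\in p\cK q$ be the image of the vector $q$ under a unitary isomorphism between them.
Then $E_P(k_1^*k_1)=q$.
The vector functional of $k_1$ is a trace of total mass $\tau(q)$ on the commutant of the right action of $Q$ on $p\cK$.
Restricting it to the factor $pQp$, we see that $E_P(k_1k_1^*)=\ell p$.
Exchanging left and right, we get $k_2\in q\cK p$ with $E_P(k_2k_2^*)=q$ and $E_P(k_2^*k_2)=\ell p$.

By the Pimsner--Popa inequality, $k_1$ and $k_2$ are bounded.
As $pq=0$, their sum $k$ satisfies $E_P(kk^*)=\ell p+q=E_P(k^*k)$.
\end{proof}

\subsection{The conjugacy classes}

We are now in a position to prove Theorem~\ref{thm: A}.
The Polish group $U(N)$ acts continuously on the Polish space $\cX_\alpha$.
Suppose that the orbit $O$ of $f$ is \emph{not} meagre.
This has two consequences:
\begin{enumerate}
\item[(i)] $O$ is dense in a neighbourhood of $f$.
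\item[(ii)] For every $\varepsilon>0$ there exists $\delta>0$ such that every $f'\in O$ with $\|f'-f\|_2\le\delta$ is of the form $ufu^*$ for some $u\in U(N)$ with $\|u-1\|_2\le\varepsilon$.
\end{enumerate}
The first holds because the closure of $O$ has non-empty interior, and that interior is $U(N)$-invariant.
The second is Effros's theorem \cite{Effros}\cite[Thm.\,3.2.4]{Gao}.\footnote{The use of an open mapping theorem to show that almost commuting unitaries are close to commuting ones, as in the next proof, is modelled on Connes's treatment of full factors \cite{Connes}.}

\begin{lemma}\label{lem: non-meagre is flexible}
If the orbit of $f$ is not meagre, then $f$ is flexible.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm: intertwining} and Propositions~\ref{prop: small} and~\ref{prop: large}, it is enough to show that (a) implies $\tr(\Phi^m)\to0$.

Let $\varepsilon>0$, let $\delta$ be as in (ii), and let $m$ be such that $\frac1{2m}\le\delta^2$.
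Let $x\in N$ be a self-adjoint contraction and put $y:=\Phi^m(x)$.
By \eqref{eq: Lipschitz} and \eqref{eq: smoothing}, the unitary $v:=\frac12y+i\sqrt{1-y^2/4}$ satisfies $\|vfv^*-f\|_2\le\delta$.
So $vfv^*=ufu^*$ with $\|u-1\|_2\le\varepsilon$, and $v$ is within $\varepsilon$ of the unitary $u^*v\in P$.
It follows that $y=v+v^*$ is within $2\varepsilon$ of $P$.
As $E_P(y)=E_P(x)$, taking real and imaginary parts gives
\[
\|\Phi^m(x)-E_P(x)\|_2\le4\varepsilon\qquad\text{for all }x\in N\text{ with }\|x\|\le1.
\]

By Lemma~\ref{lem: Dixmier}, there are finitely many unitaries $u_i,v_i\in M$ and convex coefficients $t_i$ such that, for every unitary $w\in M$,
\[
\tr(\Phi^m)\le\varepsilon+\textstyle\sum_it_i\,\big\langle\Phi^m(E(u_iwv_i)),\,u_iwv_i\big\rangle .
\]
By (a), we may choose $w$ so that $\|E_P(u_iwv_i)\|_2\le\varepsilon$ for all $i$.
Then $\tr(\Phi^m)\le6\varepsilon$.
\end{proof}

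\begin{proof}[Proof of Theorem~\ref{thm: A}]
The space $\cX_\alpha$ is non-empty by Theorem~\ref{thm: B}.
Assume by contradiction that the orbit $O$ of some $f\in\cX_\alpha$ is not meagre.
By Lemma~\ref{lem: non-meagre is flexible}, $f$ is flexible.
Let $\beta\le1$ be as in Definition~\ref{def: flexible}, let $C$ be the constant of Theorem~\ref{thm: B}, and let $\gamma:=\beta^2/(48C)$.
Let $m$ be the corresponding integer.

For small $\theta>0$, let $k$ be provided by Definition~\ref{def: flexible} with $\eta:=\gamma\theta^2/2$.
In what follows, the implied constants depend only on $m$. Put
\[
x:=\sum_{j=0}^{m-1}\Phi^j(\mu(k))\qquad\text{and}\qquad l:=-(1-f)xf .
\]
Then $\|l\|\le m$, and \eqref{eq: Phi} gives $E(l+l^*)=\Phi^m(\mu(k))-\mu(k)$.
By \eqref{eq: expansion}, the projection $g:=f^{\theta k+\theta^2l}$ satisfies
\begin{align*}
g&=f+\theta(k+k^*)+O(\theta^2),\\
E(g)-\alpha&=\theta E(k+k^*)+\theta^2\,\Phi^m(\mu(k))+O(\theta^3).
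\end{align*}
For $\theta$ small enough, we therefore have $\|E(g)-\alpha\|_2\le3\gamma\theta^2$.
By Theorem~\ref{thm: B}, there is a point of $\cX_\alpha$ within $\beta\theta/4$ of $g$.
By (i), we can then find $f'\in O$ such that
\[
f'-f=\theta(k+k^*)+r,\qquad\|r\|_2\le\beta\theta/2 .
\]
In particular $\|f'-f\|_2\le2\theta$.
By (ii), $f'=ufu^*$ for some $u\in U(N)$ with $\|u-1\|_2\le\beta/8$, provided again that $\theta$ is small enough.

We now estimate $\tau\big(k^*(f'-f)u\big)$ in two ways.
On the one hand, $(f'-f)u=uf-fu$ and $k^*=fk^*(1-f)$. Since $u\in N$,
\[
\big|\tau\big(k^*(f'-f)u\big)\big|=|\tau(k^*u)|\le\|E(k)\|_2\le\gamma\theta^2/2 .
\]
On the other hand, $k^2=0$ and $\|k\|\le1$, so
\[
\big|\tau\big(k^*(f'-f)u\big)\big|\ge\theta\|k\|_2^2-\|r\|_2-\|f'-f\|_2\|u-1\|_2\ge\beta\theta/4 .
\]
These two inequalities are incompatible when $\theta$ is small.
So every orbit is meagre, which is the first statement.

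For the second one, note that the orbit equivalence relation is an analytic subset of $\cX_\alpha\times\cX_\alpha$, hence has the Baire property.
All its sections are meagre, so it is meagre by the Kuratowski--Ulam theorem.
Also, $\cX_\alpha$ has no isolated points, since points are meagre.
Mycielski's theorem \cite[Thm.\,19.1]{Kechris}, applied to any non-empty open subset of $\cX_\alpha$, provides a Cantor set of pairwise non-conjugate projections in that subset.
\end{proof}

\begin{remark}
The unitaries of $N$ cannot be replaced by those of $M$ in Theorem~\ref{thm: A}: all the elements of $\cX_\alpha$ have trace $\alpha$, so they are conjugate in $M$.
We do not know whether the generic element of $\cX_\alpha$ satisfies $\{f\}'\cap N=\C$.
\end{remark}

\end{document}
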